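# Hamiltonicity with prescribed walk lengths: degree three and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Mari and Sandeep proved that Hamiltonicity with odd hops of length at most $k$ is NP-complete on bipartite graphs of maximum degree $2k+2$. We lower the degree to the optimal value 3 for every odd $k\ge3$. Hardness holds even on grid graphs of arbitrarily large girth whose degree-3 vertices are pairwise at distance at least $k$. The result is sharp in two further ways: on subcubic graphs of large girth, spacing $k+1$ makes the cycle problem polynomial, and on all bipartite graphs the least feasible $k$ can be approximated within an additive 2. We also show that every NP-complete set of walk lengths remains NP-complete on planar graphs of maximum degree 3.

## 1. Introduction

Graphs are finite, simple and undirected. A graph is *subcubic* if its maximum degree is at most 3. A *grid graph* is a finite induced subgraph of the square lattice $\mathbb Z^2$, so it is planar and bipartite.

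For a set $S$ of positive integers, let $G_S$ be the graph on $V(G)$ in which distinct vertices are adjacent when $G$ has a walk between them with length in $S$. The three *$S$-problems* ask whether $G_S$ has a Hamiltonian cycle, a Hamiltonian path with prescribed ends, or any Hamiltonian path. For fixed $S$ they are in NP.

A walk of positive length can be lengthened by 2, so we assume that $S$ is *normalised*: if $\ell\in S$ and $\ell>2$, then $\ell-2\in S$. For odd $k$, write $O_k=\{1,3,\dots,k\}$ and $G^{[k]}=G_{O_k}$.

### Previous results

Amarilli, Lombardo and Monet [1] introduced these problems and classified most sets $S$. The case $\{1,2\}$ goes back to Underground [9]. Kumar, Mari and Sandeep [3] completed the classification. The problems are NP-complete for the *hard sets*
$$O_k\ \ (k\ge1\text{ odd}),\qquad \{2\},\qquad \{1,2\},\qquad \{2,4\},$$
and solvable in linear time for every other normalised set.

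The main theorem of [3] proves hardness for $O_k$ on connected bipartite graphs of maximum degree $2k+2$ for cycles and $2k+3$ for paths. Its gadgets are nonplanar in general. For $\{2,4\}$, hardness is proved in [3] on planar graphs of maximum degree 4.

On the positive side, Li [4] proved that $G^{[3]}$ is Hamiltonian whenever $G$ is a connected bipartite graph with at least four vertices and a perfect matching.

### New results

Our main theorem replaces both degree bounds for $O_k$ by 3 and restricts the input further.

**Theorem 1.** For every odd $k\ge3$ and every $g$, all three $O_k$-problems are NP-complete on connected subcubic grid graphs of girth at least $g$ in which any two vertices of degree 3 are at distance at least $k$.

The degree is optimal, since the problems are polynomial on paths and cycles. The spacing $k$ is also optimal for the cycle problem.

**Theorem 2.** Let $k\ge3$ be odd. Let $G$ be a connected subcubic graph of girth greater than $2k+2$ in which any two vertices of degree 3 are at distance at least $k+1$. Then $G^{[k]}$ is Hamiltonian if and only if it has a 2-factor.

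The existence of a 2-factor can be tested in polynomial time by reduction to matching [8]. Next, the hardness on bipartite graphs cannot be extended to any gap between hop lengths.

**Theorem 3.** Let $k$ be odd and let $G$ be a connected bipartite graph with at least four vertices. If $G^{[k]}$ has a perfect matching, then $G^{[k+2]}$ is Hamiltonian.

The case $k=1$ is Li's theorem. We prove all other cases by a polynomial-time construction.

For a connected bipartite graph with equal colour classes and at least four vertices, let $\mu(G)$ be the least odd $k$ for which $G^{[k]}$ has a perfect matching. Let $h(G)$ be the least odd $k$ for which $G^{[k]}$ is Hamiltonian. The number $\mu(G)$ is computable in polynomial time.

**Corollary 4.** We always have $h(G)\in\{\mu(G),\mu(G)+2\}$. For every odd $k\ge3$, deciding whether $h(G)=\mu(G)$ is NP-complete on the graphs of Theorem 1 that have $\mu(G)=k$.

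Finally, degree 3 suffices throughout the classification.

**Theorem 5.** For every hard set $S$, all three $S$-problems are NP-complete on connected planar subcubic graphs.

**Corollary 6.** Let $S$ be normalised, and let $\mathcal C$ be a graph class closed under topological minors, such as the graphs of maximum degree at most $\Delta$. If $S$ is hard and $\mathcal C$ contains all planar subcubic graphs, the three $S$-problems are NP-complete on $\mathcal C$. Otherwise they are polynomial on $\mathcal C$.

*Proof.* By Theorem 5 and the classification above, only one case remains: $S$ is hard and $\mathcal C$ omits a planar subcubic graph $X$. Since $X$ is subcubic, no member of $\mathcal C$ has $X$ as a minor. Thus $\mathcal C$ has bounded treewidth [7], and hence bounded cliquewidth. For finite $S$, the problems are polynomial on classes of bounded cliquewidth [1]. ∎

## 2. Proof of Theorem 1

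We keep two ideas from [3]: neighbouring gadgets interleave along a path, and a counting argument forces each gadget to be visited consecutively. We replace the dense gadgets of [3] by trees.

### Source instances

Hamiltonian Cycle is NP-complete on subcubic grid graphs [5]; see also [2]. Let $F_0$ be an instance, given with its coordinates. We use only that $F_0$ is a subcubic subgraph of $\mathbb Z^2$.

We may assume that $F_0$ is 2-connected and has a perfect matching. Otherwise it is non-Hamiltonian, and we replace it by a fixed non-Hamiltonian graph with these properties. One such graph has vertex set $\{0,1,2\}\times\{0,1,2,3\}$, all vertical edges, and the horizontal edges of the top and bottom rows.

For the cycle problem, put $F=F_0$.

For the path problems, let $s$ be the lexicographically least vertex of $F_0$, which has degree 2. Let $t$ be a neighbour of $s$, and put $F=F_0-st$. Then $F$ is connected, and it has a Hamiltonian $s$–$t$ path if and only if $F_0$ is Hamiltonian.

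### Construction

Put
$$r=\frac{k-1}{2},\qquad q=\max(k,g),\qquad N=rq,\qquad L=N+r,\qquad \Lambda=4N+k.$$
Scale the drawing of $F$ by $\Lambda$, so that each edge $e$ becomes a straight path $P_e$ of length $\Lambda$.

For each end $v$ of $e$, define an *arm* at $v$ as follows. We suppress $v$ and $e$ in the notation.

- For $1\le i\le L$, the arm contains the vertex $m_i$ of $P_e$ at distance $2i$ from $v$.
- For $1\le i\le N$, it contains the vertex $d_i$ of $P_e$ at distance $2i-1$ from $v$.
- It contains $r$ new leaves, attached to $m_q,m_{2q},\dots,m_{rq}=m_N$ respectively.

Write $m_0=v$, and call $m_L$ the *tip* of the arm.

Since $\Lambda$ is odd and $\Lambda-(2L+2)=2N-1$, every internal vertex of $P_e$ belongs to exactly one of its two arms. Their tips are at distance $4L-\Lambda=k-2$.

For the path problems, also attach a leaf $\alpha$ to $s$ and a leaf $\beta$ to $t$. These are the prescribed ends. Call the resulting graph $G$. It is connected, subcubic and constructible in polynomial time.

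Draw each arm leaf perpendicular to its path, and draw $\alpha$ and $\beta$ in the direction of the deleted edge $st$. Along $P_e$, the gaps between consecutive ends and attachment points are $2q\ge6$, except for the middle gap, which is $k\ge3$. Hence the drawing is an induced subgraph of $\mathbb Z^2$, and vertices of degree 3 are pairwise at distance at least $k$. The girth is at least $4\Lambda\ge g$.

Let $M_v$ consist of $v$ and the vertices $m_i$ of its arms. Let $D_v$ consist of the other vertices of these arms. In the path case, add $\alpha$ to $D_s$ and $\beta$ to $D_t$. The *blocks* $Q_v=M_v\cup D_v$ partition $V(G)$. Each arm contributes $L$ vertices to each of $M_v$ and $D_v$, so
$$|M_v|-|D_v|=\begin{cases}0&\text{in the path case with }v\in\{s,t\},\\ 1&\text{otherwise.}\end{cases}\tag{1}$$

Put $H=G^{[k]}$.

**Lemma 7.** The sets $M_v$ and $D_v$ are independent in $H$, and every $H$-neighbour of a vertex of $D_v$ lies in $M_v$. If an edge of $H$ joins distinct blocks $Q_u$ and $Q_v$, then $uv\in E(F)$.

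*Proof.* The sets $M_v$ and $D_v$ lie in opposite colour classes of $G$, so each is independent in $H$.

Consider a walk of length at most $k$ starting in $D_v$. On a path $P_e$ at $v$, it gets no farther from $v$ than $2N-1+k=2L$. It cannot reach a leaf of the opposite arm, because those leaves are attached at distance at least $2N+k$ from $v$. If its length is odd, it ends in the colour class of $v$, and hence in $M_v$.

An edge between $Q_u$ and $Q_v$ therefore joins $M_u$ to $M_v$. It gives
$$\Lambda\cdot\operatorname{dist}_F(u,v)=\operatorname{dist}_G(u,v)\le4L+k=\Lambda+2k-2<2\Lambda.$$
Thus $u$ and $v$ are adjacent in $F$. ∎

**Lemma 8.** For each arm $A$ at $v$, the graph $H$ contains:

1. a *through path* with vertex set $A$, from $d_1$ to the tip;
2. a *return path* with vertex set $A\cup\{v\}$, from $v$ to $m_1$.

*Proof.* List $d_1,\dots,d_N$, and insert each leaf attached to a vertex $m_i$ immediately after $d_i$. Call the resulting list $\delta_1,\dots,\delta_L$. Let $\rho_j$ be the number of leaves among its first $j$ terms. Then $\delta_j$ is adjacent in $G$ to $m_{j-\rho_j}$. Since $k=2r+1$, it is adjacent in $H$ to every $m_i$ with
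$$|i-j+\rho_j|\le r.$$
The last term of the list is a leaf. Thus $0\le\rho_j\le r-1$ for $j<L$, and $\rho_L=r$. It follows that, in $H$:

- for $j<L$, the vertex $\delta_j$ is adjacent to $m_{j-1}$, $m_j$ and $m_{j+1}$;
- the vertex $\delta_L$ is adjacent to $m_{L-1}$ and $m_L$.

The through path is $\delta_1,m_1,\delta_2,m_2,\dots,\delta_L,m_L$.

For the return path, list $m_0,\dots,m_L$ with the even indices increasing and then the odd indices decreasing. The consecutive pairs are exactly $\{m_{j-1},m_{j+1}\}$ for $1\le j<L$, together with $\{m_{L-1},m_L\}$. Insert $\delta_j$ between $m_{j-1}$ and $m_{j+1}$, and insert $\delta_L$ between $m_{L-1}$ and $m_L$. ∎

### From $F$ to $H$

Take a Hamiltonian cycle of $F$, or a Hamiltonian $s$–$t$ path in the path case. At each vertex $v$, at most one incident edge of $F$ is unused. If there is one, let $Z_v$ be the return path of the corresponding arm. Otherwise let $Z_v$ be the single vertex $v$.

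The ends of $Z_v$ are at distance 0 or 2 from $v$. Since $k\ge3$, they are adjacent in $H$ to every $G$-neighbour of $v$.

If two edges at $v$ are used, join the through paths of their arms to the two ends of $Z_v$. This gives a spanning path of $H[Q_v]$ between the two tips. At $s$ and $t$, use $\alpha$ and $\beta$ in place of one through path.

Opposite tips are adjacent in $H$. The block paths therefore concatenate to a Hamiltonian cycle of $H$, or to a Hamiltonian $\alpha$–$\beta$ path.

### From $H$ to $F$

Let $W$ be a Hamiltonian cycle of $H$, or any Hamiltonian path in the path case. Let $\varepsilon_v$ be the number of ends of $W$ in $D_v$.

By Lemma 7, the linear forest $W[Q_v]$ has exactly $2|D_v|-\varepsilon_v$ edges. Its number of components is therefore
$$|M_v|-|D_v|+\varepsilon_v.$$
In the cycle case this is 1, by (1). In the path case it must be positive for $v=s$ and $v=t$. Hence $\varepsilon_s=\varepsilon_t=1$, all other $\varepsilon_v$ are zero, and again every block has one component.

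Contracting the blocks gives a Hamiltonian cycle, or a Hamiltonian $s$–$t$ path, of $F$ by Lemma 7. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

A Hamiltonian cycle is a 2-factor, so only the converse needs proof. Write $x\sim y$ for adjacency in $H=G^{[k]}$. We use the following observation.

**(A)** If $a,c,b$ is a path of $G$, and $q\sim b$ but $q\not\sim a$, then $G$ has a non-backtracking walk of length $k+2$ that starts with $a,c,b$ and ends at $q$.

Indeed, prepend $a,c$ to a shortest odd walk from $b$ to $q$. The girth assumption gives $q\ne a$. If the resulting walk were shorter than $k+2$, or if it backtracked, we would have $q\sim a$.

Choose a 2-factor of $H$ with the fewest cycles, and suppose that it has at least two. We use two standard exchanges. Superscripts $+$ and $-$ denote successors and predecessors on an oriented cycle.

- **Merging.** If $ab$ and $cd$ are edges of different cycles, with $a\sim c$ and $b\sim d$, then the two cycles can be merged. This contradicts minimality.
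- **Reversal.** If $a$ and $c$ lie on one cycle, with $a\sim c$ and $a^+\sim c^+$, then some cycle on the same vertex set contains $ac$. If $a$ and $c$ are not consecutive, the new cycle omits $aa^+$ and $cc^+$. The same holds with predecessors.

There is a path $x',c,x$ of $G$ whose ends lie on different cycles. Otherwise the vertex set of each cycle would be closed under even walks. That set contains two vertices joined by an odd walk, so by connectedness it would be all of $V(G)$.

Let $U\ni x$ and $U'\ni x'$ be the vertex sets of these two cycles. A *$U$-cycle* is any cycle of $H$ with vertex set $U$. If some $U$-cycle had an edge $xy$ with $y\sim x'$, and some $U'$-cycle had an edge $x'y'$ with $y'\sim x$, we could merge them. By symmetry, we may assume:

**(B)** No $U$-cycle contains an edge $xy$ with $y\sim x'$.

By (A), the two neighbours of $x$ on a $U$-cycle are ends of non-backtracking walks of length $k+2$ starting with $x',c,x$. These walks diverge at a vertex $w$ of degree 3, after $p$ steps, where $2\le p\le k+1$.

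All other vertices within distance $k$ of $w$ have degree at most 2, and the girth exceeds $2k+2$. Thus the non-backtracking walks of length at most $k+1$ from $w$ follow three legs that are disjoint apart from $w$. Let $w_i(t)$ be the vertex at position $t$ on leg $i\in\{0,1,2\}$, when it exists, with $w_i(0)=w$. Label the legs so that
$$x'=w_0(p),\qquad x=w_0(p-2).$$
The only possible neighbours of $x$ on a $U$-cycle are then $y_i=w_i(k+2-p)$ for $i=1,2$. Orient every $U$-cycle so that $x^+=y_1$ and $x^-=y_2$.

Observation (A) also gives:

**(C)** If $2\le t\le k$, and $q\sim w_i(t-2)$ but $q\not\sim w_i(t)$, then $q=w_j(k+2-t)$ for some $j\ne i$.

**Case $p=k+1$.** Put $z=w_0(1)$, so $z\sim x$ and $z\sim x'$. Apply (A) to the path $y_1,w,z$. It shows that every $H$-neighbour of $z$ other than $x'$ is adjacent to $y_1$.

If $z\notin U$, choose a neighbour $q\ne x'$ of $z$ on its cycle, and merge using $xy_1$ and $zq$. If $z\in U$, then $z^+\sim y_1=x^+$, and reversal contradicts (B).

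**Case $p\le k$.** For $i=1,2$, put $z_i=w_i(k-p)$, and put $x_i=w_i(p)$ if this vertex exists. The positions on the legs give
$$z_i\sim x,\qquad z_i\sim x',\qquad x_i\sim y_i,\qquad x_i\sim z_i.$$
By (C), every $H$-neighbour of $z_1$ other than $x'$ and $x_2$ is adjacent to $y_1$.

If $z_1\notin U$, a neighbour $q\ne x'$ of $z_1$ on its cycle is adjacent to $y_1$ or $y_2$, and we can merge. Hence $z_1\in U$. By reversal and (B), we have $z_1^+\not\sim y_1$ on every $U$-cycle, so $z_1^+=x_2$. The symmetric argument applies to $z_2$. Thus
$$z_1^+=x_2\quad\text{and}\quad x_1^+=z_2\qquad\text{on every $U$-cycle.}\tag{2}$$

Suppose that $p<k$. Then $z_1\ne z_2$ and $x_1\ne x_2$, so $x_1$ and $z_1$ are not consecutive. Since $x_1\sim z_1$ and $z_2\sim x_2$, reversal gives a $U$-cycle without the edge $z_1x_2$. This contradicts (2).

It remains to consider $p=k$. Now $z_1=z_2=w$, so every $U$-cycle has $w^-=x_1$ and $w^+=x_2$. Put
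$$u=w_1(k-2),\qquad y_0=w_0(2).$$
We have $u\sim w$. By (C), every $H$-neighbour of $u$ other than $y_0$ and $y_2$ is adjacent to $x_1$.

If $u\notin U$, then $u$ has a neighbour $q\notin\{y_0,y_2\}$ on its cycle, because $y_2\in U$. We can then merge using $wx_1$ and $uq$. Hence $u\in U$.

No $U$-cycle contains $wu$, so reversal shows that $u^-\not\sim x_1$. Thus $u^-\in\{y_0,y_2\}$. Since $y_2^+=x\ne u$, we obtain $y_0^+=u$.

Finally, $y_0\sim x$ and $y_0^+=u\sim y_1=x^+$, since both pairs are at distance $|k-4|$ in $G$. Reversal gives a $U$-cycle containing $xy_0$. But $y_0\sim x'$, which contradicts (B). ∎

## 4. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** By Li's theorem, we may assume $k\ge3$. Write $d$ for distance in $G$, and let $\pi(v)$ be the partner of $v$ in a perfect matching of $G^{[k]}$.

Say that a pair of vertices *suits* a vertex $u$ if it can be ordered as $(a,b)$ so that
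$$d(a,u)\in\{0,2\}\qquad\text{and}\qquad d(u,b)\in O_k.$$
Such a pair is an edge of $G^{[k+2]}$.

A *good tour* on a set $U$ with $\pi(U)=U$ is a cyclic ordering of $U$, together with a bijection that assigns to each $u\in U$ a hop of the ordering that suits $u$. One matched pair, with its two hops, is a good tour. We show that any good tour on $U\ne V(G)$ can be enlarged.

By connectedness, $G$ has an edge $yu'$ with $y\notin U$ and $u'\in U$. Take a shortest path
$$\pi(y)=v_0,v_1,\dots,v_\ell=y,$$
where $\ell\le k$ is odd, and put $v_{\ell+1}=u'$. Let $m$ be least with $v_{2m}\in U$. Since $\pi(y)\notin U$, we have $m\ge1$. Put
$$u=v_{2m},\qquad x_i=v_{2i},\qquad y_i=\pi(x_i)\qquad(0\le i<m).$$
The $x_i$ are distinct and lie in one colour class, while the $y_i$ lie in the other. These $2m$ vertices are therefore distinct, and none belongs to $U$.

We have $y_0=y$. The distance $d(u,y_0)$ is either $\ell-2m$ or 1, so it is odd and at most $k-2$.

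Let $(a,b)$ be the hop assigned to $u$, ordered as in the definition. Replace it by
$$a,\ y_0,\ x_0,\ y_1,\ x_1,\ \dots,\ y_{m-1},\ x_{m-1},\ b.$$
Assign the $2m+1$ new hops as follows, and keep all other assignments.

| Vertex | Hop | Why the hop suits the vertex |
|---|---|---|
| $y_0$ | $(y_0,a)$ | $d(y_0,a)$ is odd and at most $(k-2)+2$ |
| $x_0$ | $(x_0,y_0)$ | $d(x_0,y_0)\in O_k$ |
| $x_i$, $i\ge1$ | $(x_{i-1},y_i)$ | $d(x_{i-1},x_i)=2$ and $d(x_i,y_i)\in O_k$ |
| $y_i$, $i\ge1$ | $(y_i,x_i)$ | $d(y_i,x_i)\in O_k$ |
| $u$ | $(x_{m-1},b)$ | $d(x_{m-1},u)=2$ and $d(u,b)\in O_k$ |

This is a larger good tour. Repeating the step gives a Hamiltonian cycle of $G^{[k+2]}$ in polynomial time. ∎

**Proof of Corollary 4.** An even Hamiltonian cycle contains a perfect matching, so $\mu\le h$. Theorem 3 gives $h\le\mu+2$. It remains to show that the cycle instances of Section 2 have $\mu(G)=k$.

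Fix a perfect matching of $F$. On both arms of each matching edge, match $\delta_j$ with $m_{j-1}$ for all $j$, and match the two tips together. On every other arm, match $\delta_j$ with $m_j$. This is a perfect matching of $G^{[k]}$.

In $G^{[k-2]}$, no vertex of $D_v$ is adjacent to a tip. There are at least two arms at $v$, so $D_v$ has at most $|M_v|-2=|D_v|-1$ neighbours. Hence $G^{[k-2]}$ has no perfect matching. ∎

## 5. Proof of Theorem 5

Theorem 1 covers $O_k$ for $k\ge3$. For the remaining sets we use pendant paths as in [9], subdivisions with attached triangles as in [1], and the three-copy argument of [3]. The main new ingredient is Lemma 9.

### 5.1 Source instances

Plesník [6] proved that Hamiltonian Cycle is NP-complete on planar digraphs in which each vertex has (indegree, outdegree) equal to $(1,2)$ or $(2,1)$.

Replace each vertex $v$ by an undirected path $v^-v^0v^+$, and each arc $uv$ by the edge $u^+v^-$. This standard transformation preserves Hamiltonicity. It preserves planarity because each vertex has only three incident arcs. If the result is not 2-connected, replace it by $K_{2,3}$.

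Thus Hamiltonian Cycle is NP-complete on 2-connected planar subcubic graphs $F$ in which *every vertex has degree 2 or a neighbour of degree 2*. Fix such an $F$.

Form $F'$ by splitting one degree-2 vertex into two leaves $s_1,s_2$. Every Hamiltonian path of $F'$ has ends $s_1,s_2$, and one exists exactly when $F$ is Hamiltonian. This gives the classical case $S=\{1\}$.

Write $I(X)$ for the graph obtained from $X$ by subdividing every edge once. We identify the new vertices with the edges of $X$.

### 5.2 Squares of subcubic graphs

Put $K=I(F)$, and call its degree-2 vertices *marked*. Form $J$ by attaching a path $m\,a_m\,b_m$ at each marked vertex $m$. Then $J$ is connected, planar and subcubic. As usual, $J^2=J_{\{1,2\}}$.

**Lemma 9.** The graph $J^2$ is Hamiltonian if and only if $F$ is. Every Hamiltonian cycle of $J^2$ contains all the edges $a_mb_m$.

*Proof.* Suppose that $F$ has a Hamiltonian cycle. Follow its subdivision in $K$, replacing each marked vertex $m$ on it by $m,b_m,a_m$. The unused edges of $F$ form a matching, and their ends are unmarked. For each unused edge, with subdivision vertex $m$, choose one end $u$ and insert $a_m,b_m,m$ immediately after $u$. The result is a Hamiltonian cycle of $J^2$.

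Conversely, take a Hamiltonian cycle of $J^2$. The only neighbours of $b_m$ in $J^2$ are $m$ and $a_m$, so the cycle contains $m,b_m,a_m$. The other cycle neighbour of $a_m$ must be a $K$-neighbour of $m$.

Suppressing all $a_m$ and $b_m$ gives a Hamiltonian cycle $C$ of $K^2$. The suppressed path at $m$ becomes an edge of $C\cap K$ incident with $m$, and we say that $m$ *owns* this edge. Distinct marked vertices own distinct edges.

The graph $K$ has girth at least 6, so each edge of $C$ corresponds to a unique path of length at most 2 in $K$. Call an edge of $K$ *odd* if it lies on an odd number of these paths. The paths concatenate to a closed walk, and $K$ is subcubic. Hence the odd edges form vertex-disjoint cycles $Z_1,\dots,Z_t$.

*These cycles cover $V(F)$.* Let $m$ be a degree-2 vertex of $F$, and let $p',p,m,m',q$ be the path of $K$ centred at $m$. The vertices $p,m,m'$ are marked. The edges of $K^2$ whose paths use $mm'$ are $mm'$, $pm'$ and $mq$. If $C$ contains an even number of them, one of the following occurs.

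| Edges in $C$ | Forced ownership | Cycle contained in $C$ |
|---|---|---|
| none, so $mp,mp'\in C$ | $m$ owns $mp$, so $p$ owns $pp'$ | $m,p,p'$ |
| $mm'$ and $pm'$ | $m'$ owns $mm'$, so $m$ owns $mp$ | $p,m,m'$ |
| $mm'$ and $mq$ | $m$ owns $mm'$, so $m'$ owns $m'q$ | $m,m',q$ |
| $pm'$ and $mq$ | $m$ owns $mp$, and $m'$ owns $m'q$ | $p,m,q,m'$ |

Each case is impossible, because $C$ is a single cycle on at least six vertices. Thus $mm'$ is odd, and the whole path $p',p,m,m',q$ lies on one $Z_i$. Every vertex of $F$ has degree 2 or a neighbour of degree 2, so the cycles cover $V(F)$.

*There is only one such cycle.* Give the vertices of $Z_i$ colour $i$. Each uncoloured vertex $m$ subdivides an edge $uv$ of $F$. These edges form a matching of $F$, and neither $um$ nor $mv$ is odd.

Let $A_u$ consist of $u$ and its two neighbours on its cycle $Z_i$, and define $A_v$ likewise. The edges of $K^2$ whose paths use $um$ are $uv$ and the edges from $m$ to $A_u$. The analogous statement holds for $mv$. Parity leaves two cases.

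- If $uv\notin C$, both $C$-neighbours of $m$ lie in the same one of $A_u$ and $A_v$. Give $m$ the colour of that set.
- If $uv\in C$, then $m$ has one $C$-neighbour in each set. By symmetry, assume that $m$ owns $mu$. The two $C$-neighbours of $u$ are then $v$ and $m$. Give both $m$ and $u$ the colour of $v$.

These changes do not interfere with one another, since the edges $uv$ form a matching and only their ends are recoloured. Every edge of $C$ considered in the two cases is now monochromatic. Every other edge of $C$ follows a single $Z_i$ and has no recoloured end, so it is monochromatic too.

Each colour still occurs on the subdivision vertices of its cycle. Since $C$ is connected, $t=1$. Hence $Z_1$ is the subdivision of a Hamiltonian cycle of $F$. ∎

### 5.3 Two elementary lemmas

**Lemma 10.** Let $R$ be a nonempty vertex set in a graph $H$. Suppose that its outside neighbours lie in a two-element set $\{p,q\}$ disjoint from $R$, and that $R\cup\{p,q\}\ne V(H)$. If $H$ has a Hamiltonian cycle, or a Hamiltonian path with no end in $R$, then $H[R\cup\{p,q\}]$ has a Hamiltonian $p$–$q$ path.

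*Proof.* Each maximal segment in $R$ is flanked by $p$ and $q$. Two such segments would form a cycle within $R\cup\{p,q\}$. Hence there is exactly one. ∎

The next lemma is a variant of [1, Lemma 4.3].

**Lemma 11.** Let $X$ be a connected graph with a leaf $a$ adjacent to $m$. The edges of $X$ can be listed, starting with $am$ and ending with an edge incident with $m$, so that consecutive edges are at distance 2 or 4 in $I(X)$.

*Proof.* Take a spanning tree, and replace every other edge by a pendant edge at one of its ends. A valid list for the resulting tree is valid for $X$. So assume that $X$ is a tree.

Let $e_1,\dots,e_d$ be the other edges at $m$, where possibly $d=0$. By induction, the branch beginning with $e_i$ has a list that starts with $e_i$ and ends with an edge equal or adjacent to $e_i$. Write $am$, followed by the reversals of these $d$ lists. ∎

### 5.4 The sets $\{2\}$, $\{1,2\}$ and $\{2,4\}$

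For each of these sets $S$, we construct a connected planar subcubic graph $B$, a triangle of $B$ containing two degree-2 vertices $z,z'$, and a set $R\subseteq V(B)$. They will have two properties.

- **(P1)** If $F$ is Hamiltonian, then $B_S$ has a Hamiltonian cycle containing $zz'$.
- **(P2)** Let $G$ contain $B$ as an induced subgraph, with only $z$ and $z'$ allowed to have neighbours outside $B$. If $G_S$ has a Hamiltonian cycle, or a Hamiltonian path with no end in $R$, then $F$ is Hamiltonian.

These properties suffice. For the cycle problem, output $B$. For the path problems, take three copies of $B$ and add the edges $z_1'z_2$ and $z_2'z_3$. The resulting graph $G$ is connected, planar and subcubic. Prescribe the ends $z_1$ and $z_3'$.

If $F$ is Hamiltonian, then (P1) gives the Hamiltonian path
$$z_1,\dots,z_1',\quad z_2',\dots,z_2,\quad z_3,\dots,z_3'$$
of $G_S$, whose two connecting hops have length 2. Conversely, any Hamiltonian path of $G_S$ has no end in at least one of the three copies of $R$, so (P2) applies.

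**The set $\{2\}$.** Form $B$ from $I(F')$ by adding triangles $s_1zz'$ and $s_2ww'$. Put $R=V(F')\setminus\{s_1,s_2\}$.

The neighbours in $G_S$ of a vertex of $R$ are exactly its neighbours in $F'$. Lemma 10 gives (P2).

For (P1), take a Hamiltonian path $s_1=v_0,\dots,v_n=s_2$ of $F'$. List the edges of $F'$ as follows. Start with $v_0v_1$. For $i=1,\dots,n-1$, append the unlisted edges at $v_i$, ending with $v_iv_{i+1}$. Consecutive edges share an end. If $\mathcal E$ is the reverse of this list, the required cycle is
$$v_0,\dots,v_n,\ w,\ w',\ \mathcal E,\ z',\ z.$$

For the other two sets, fix a marked vertex $m$ of $J$. Put $a=a_m$, $b=b_m$ and $R=V(J)\setminus\{a,b\}$. By Lemma 9, $F$ is Hamiltonian if and only if $J^2$ has a Hamiltonian path $P$ from $b$ to $a$.

**The set $\{1,2\}$.** Form $B$ from $J$ by adding a triangle $bzz'$. The vertices $z,z'$ are at distance at least 3 from $R$. Hence each vertex of $R$ has the same neighbours in $G_S$ as in $J^2$, and Lemma 10 gives (P2). The cycle $P,z',z$ gives (P1).

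**The set $\{2,4\}$.** Form $B$ from $I(J)$ by adding a triangle $bzz'$. The vertices $z,z'$ are at distance at least 5 from $R$. Again, each vertex of $R$ has the same neighbours in $G_S$ as in $J^2$, and Lemma 10 gives (P2).

For (P1), let $f$ and $f'$ subdivide $ab$ and $am$ respectively. Apply Lemma 11 to $J-b$. It gives a list $\mathcal E$ of all subdivision vertices except $f$, starting at $f'$ and ending at a neighbour $e$ of $m$. Then
$$P,\ z',\ z,\ \mathcal E,\ f$$
is the required cycle. Its connecting hops are witnessed by the walks
$$a\,f\,b\,z\,z',\qquad z'\,b\,z,\qquad z\,b\,f\,a\,f',\qquad e\,m\,f'\,a\,f,\qquad f\,b\,z\,z'\,b,$$
each of length 2 or 4. This completes the proof of Theorem 5. ∎
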